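\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cS{\mathcal{S}}
\def\cP{\mathcal{P}}
\def\dif{\partial}
\def\ep{\epsilon}
\def\lr#1{\langle{#1}\rangle}

\title[Non transversal propagation cones]{Failure of $C^\infty$ well posedness for hyperbolic operators with a non transversal propagation cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a conjecture of Bernardi and Nishitani: if the propagation cone of a hyperbolic symbol is not transversal at a multiple characteristic, then there are lower order terms which satisfy the Ivrii--Petkov conditions and for which the Cauchy problem is not locally solvable in $C^\infty$. The multiplicity is arbitrary, and no regularity of the roots or of the characteristic set is assumed. For their model with triple characteristics we also show that the Gevrey threshold is $2$ for every nonzero value of the parameter in the closed range of hyperbolicity.
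\end{abstract}

\maketitle

\section{Introduction}

At a double characteristic of a hyperbolic operator, the influence of the lower order terms is governed by the fundamental matrix. If this matrix has no nonzero real eigenvalue, then by a theorem of Ivrii and Petkov some lower order term makes the Cauchy problem ill posed in $C^\infty$ (\cite{IP}, \cite{Ho1}). Our main purpose is to extend this theorem to characteristics of higher order, where the fundamental matrix is zero and the propagation cone takes its place.

Let $x=(x_0,x')\in\R^{n+1}$ and let
\[
p(x,\xi)=\xi_0^m+\sum_{|\alpha|=m,\ \alpha_0<m}a_\alpha(x)\xi^\alpha
\]
have $C^\infty$ coefficients near the origin. We assume that its roots in $\xi_0$ are real for $x$ near $0$ and $\xi'\in\R^n$. Let $\rho=(0,\hat\xi)$, $\hat\xi\ne0$, be a characteristic of order $r\geq2$, so that
\[
p(\rho+\ep X)=\ep^rp_\rho(X)+O(\ep^{r+1}),\qquad p_\rho\not\equiv0 .
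\]
Since $\hat\xi'\neq0$, we can number the variables so that $\hat\xi_n\neq0$. The localization $p_\rho$ is hyperbolic with respect to $N=(0;1,0,\dots,0)$, see \cite[Lemma 8.7.2]{Ho2}. Let $\Gamma_\rho$ be the component of $N$ in $\{p_\rho\ne0\}$ and let $\sigma=d\xi\wedge dx$. The propagation cone and the lineality space are
\begin{align*}
C_\rho&=\{Y\mid\sigma(Y,Z)\le0\ \text{ for all }Z\in\Gamma_\rho\},\\
\Lambda_\rho&=\{Y\mid p_\rho(X+Y)=p_\rho(X)\ \text{ for all }X\}.
\end{align*}
We say that the propagation cone is \emph{not transversal} if
\begin{equation}\label{NT}
C_\rho\cap\Lambda_\rho\neq\{0\}.
\end{equation}
If the characteristics of order $r$ form a manifold $\Sigma$, then \eqref{NT} holds whenever $C_\rho\cap T_\rho\Sigma\neq\{0\}$. For $r=2$ it means that $p$ is not effectively hyperbolic at $\rho$.

By \cite{IP}, an operator $p(x,D)+P_{m-1}(x,D)+\cdots$ can have a $C^\infty$ well posed Cauchy problem only if
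\begin{equation}\label{IPC}
\begin{gathered}
P_{m-j}\text{ vanishes of order at least }k-2j\\
\text{at every characteristic of order }k.
\end{gathered}
\end{equation}
In the transversal case these conditions are also sufficient, under regularity assumptions on the characteristic set and on the localization. We refer to \cite{KNW} for this, and to \cite{N3} for Gevrey classes.

Bernardi and Nishitani conjectured in \cite[Section 1]{BN} that without transversality one can always find lower order terms which satisfy \eqref{IPC} and give an ill posed problem in $C^\infty$. For $r\geq3$, results of this kind were obtained under factorization hypotheses, see \cite{BB}, \cite{Iw}, \cite{N2}. The paper \cite{BN} treats an operator whose symbol has no smooth factorization, namely the case $\mu=0$ of
\begin{equation}\label{model}
\cP_{b,\mu}=D_0^3-(D_1^2+x_1^2D_n^2)D_0-bx_1^3D_n^3+\mu D_0D_n .
\end{equation}
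Here $n\ge2$ and $b\in\R$, and hyperbolicity means $b^2\le4/27$. It is shown there that the problem for $\cP_{b,0}$ is well posed in the Gevrey class $2$ if $0<b^2<4/27$. Failure of local solvability in the Gevrey classes $s>2$ is proved for the single value $b=\sqrt{2/27}$.

We prove the conjecture in general, with lower order terms taken from an explicit family. Let $a^w$ denote the Weyl quantization of $a$, and consider the differential operators
\begin{equation}\label{Pmu}
P_\mu=\bigl(p+\mu\,\xi_n\,\dif_{\xi_0}^2p\bigr)^w,\qquad\mu\in\C .
\end{equation}
All of them have principal symbol $p$ and satisfy \eqref{IPC}.

\begin{theorem}\label{T1}
Assume \eqref{NT}. Then there are $\mu\in\C$ and $\phi\in C_0^\infty(\R^n)$ such that the Cauchy problem
\begin{equation}\label{CP}
\left\{\begin{array}{l}
P_\mu u=0,\\
D_0^ju(0,x')=0\quad(j<m-1),\qquad D_0^{m-1}u(0,x')=\phi(x')
\end{array}\right.
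\end{equation}
has no $C^m$ solution in any half ball $\{|x|<\delta,\ x_0\ge0\}$.
\end{theorem}

For the model \eqref{model} we determine the exact threshold. Let $\gamma^{(s)}$ be the space of smooth functions which satisfy $|\dif^\alpha f|\le C^{|\alpha|+1}|\alpha|!^s$ on each compact set, and let $\gamma_0^{(s)}=\gamma^{(s)}\cap C_0^\infty$. As in \cite{BN}, the Cauchy problem is called \emph{locally solvable in $\gamma^{(s)}$ at the origin} if all Cauchy data in $\gamma^{(s)}(\R^n)$ admit a $C^\infty$ solution of the homogeneous equation in a neighborhood of $0$, which may depend on the data.

\begin{theorem}\label{T2}
If $b^2\le4/27$ and $\mu\in\C$, the Cauchy problem for $\cP_{b,\mu}$ is locally solvable in $\gamma^{(2)}$ at the origin.
\end{theorem}

The index $2$ is optimal throughout this range, apart from the value $b=0$, at which $\cP_{0,0}$ factors and is $C^\infty$ well posed.

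\begin{theorem}\label{T3}
If $0<b^2\le4/27$, $\mu\in\C$ and $s>2$, the Cauchy problem for $\cP_{b,\mu}$ is not locally solvable in $\gamma^{(s)}$ at the origin.
\end{theorem}

The proof of Theorem \ref{T1} starts from a dilation at $\rho$, as in \cite{IP} and \cite{Ho1}. This produces the localization of the full symbol, which was studied in \cite{N1}. We show that solvability forbids exponentially decaying null solutions of the localized adjoint operator. Successive localizations in the sense of \cite{ABG} then reduce the geometry to two cases, and in each of them we construct such a null solution.

Section \ref{S2} contains weighted estimates for localized operators and the proof of Theorem \ref{T2}. Theorem \ref{T1} is proved in Section \ref{S3}. In Section \ref{S4} we derive Theorem \ref{T3} from a result of Grecchi and Martinez \cite{GM} on the cubic oscillator. The elementary assertions made above about cones and about \eqref{IPC} are checked in Section \ref{S5}.

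\section{Weighted estimates}\label{S2}

\subsection{Preliminaries}

We write $X=(x,\xi)\in V=\R^{2n+2}$. We put $V'=\{x_0=\xi_0=0\}$ and denote by $X'=(x',\xi')$ the component of $X$ in $V'$. By a \emph{hyperbolic polynomial} we mean a real homogeneous polynomial $h$ on $V$, of degree $r$, such that $h(N)>0$ and
\[
h(X+sN)=h(N)\prod_{j=1}^r(s+\lambda_j(X)),\qquad\lambda_j(X)\in\R .
\]
We use the following classical facts (\cite{Ga}, \cite{ABG}, \cite[Section 8.7]{Ho2}). The set $\Gamma=\Gamma(h)=\{\min_j\lambda_j>0\}$ is an open convex cone, and $h$ is hyperbolic, with the same cone, with respect to every $\theta\in\Gamma$. In particular $h(X+i\theta)\ne0$. The derivative $\dif_Nh=\dif_{\xi_0}h$ is hyperbolic and its cone contains $\Gamma$. The localization $h_e$ at a point $e$ is hyperbolic up to sign, and its degree is the number of $j$ with $\lambda_j(e)=0$. We set
\[
L_{h,\mu}=h+\mu\,\dif_N^2h .
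\]

Let $S(1)$ be the space of symbols which are bounded together with all their derivatives. If $a\in S(1)$, then $a^w$ is continuous on $L^2$ and on the Schwartz space $\cS$. If moreover $a^w$ is invertible on $L^2$, then by Beals' theorem the inverse has a symbol in $S(1)$, with bounds depending only on those of $a$ and on the norm of the inverse. The $j$-th term of the Weyl product $a\#b=ab+\{a,b\}/2i+\cdots$ is a combination of products $\dif^\alpha a\,\dif^\beta b$ with $|\alpha|=|\beta|=j$, and the expansion is finite and exact if one factor is a polynomial. For these facts, for symplectic invariance and for the Fefferman--Phong inequality, see \cite[Sections 18.5, 18.6]{Ho2} and \cite[Chapters 4, 8]{Zw}.

\subsection{The inverse of the localized operator}

Suppose that $\Gamma$ contains the ball with center $N$ and radius $c_0$. For $\gamma>0$ and $\theta\in\gamma N+\Gamma$ we have
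\begin{equation}\label{der}
|\dif^\alpha h(X+i\theta)|\le C_\alpha\gamma^{-|\alpha|}|h(X+i\theta)|,\qquad X\in V,
\end{equation}
where $C_\alpha$ depends only on $n,r,c_0$. Indeed, if $Z$ is a complex vector with $|Z|<c_0\gamma$, the polynomial $s\mapsto h(X+i\theta+sZ)$ has no zero in $|s|\le1$. Hence $|h(X+i\theta+Z)|\le2^r|h(X+i\theta)|$, and Cauchy's inequalities give \eqref{der}. The choice $\dif^\alpha=\dif_N^r$ also gives $|h(X+i\theta)|\geq c\gamma^r$.

\begin{lemma}\label{inv}
Let $L=L_{h,\mu}$ and let $\gamma$ be large. For $\zeta\in\C^{n+1}$ in the tube $(0,\im\zeta)\in\frac\gamma2N+\Gamma$, the operator $L(x,\xi+\zeta)^w$ is an isomorphism of $\cS(\R^{n+1})$. Its inverse $R(\zeta)$ has a symbol in a bounded subset of $S(1)$, and is holomorphic in $\zeta$ as an operator on $L^2$. The choice of $\gamma$ and the bounds depend only on $n,r,c_0,h(N)$ and a bound for $|\mu|$.
\end{lemma}

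\begin{proof}
Put $a=L(x,\xi+\zeta)$. For large $\gamma$, \eqref{der} gives $|a|\ge|h(x,\xi+\zeta)|/2\ge1$ and
\[
|\dif^\alpha a|\le C_\alpha\gamma^{-|\alpha|}|a|,\qquad|\dif^\alpha a^{-1}|\le C_\alpha\gamma^{-|\alpha|}|a|^{-1}.
\]
Thus $a^{-1}\in S(1)$, and both $a\#a^{-1}$ and $a^{-1}\#a$ are $1+O(\gamma^{-2})$ in $S(1)$. These three symbols are holomorphic in $\zeta$. For large $\gamma$ the last two define invertible operators on $L^2$, hence on $\cS$. So $a^w$ has a left and a right inverse, and $R(\zeta)=(a^{-1})^w\bigl((a\#a^{-1})^w\bigr)^{-1}$ has the stated properties.
\end{proof}

In particular $L^w$ is an isomorphism of $e^{-\gamma x_0}\cS$, with inverse
\[
E=e^{-\gamma x_0}R(i\gamma,0,\dots,0)\,e^{\gamma x_0}.
\]
This inverse has a finite speed of propagation. Put
\[
K=\{x\mid\lr{\vartheta,x}\ge0\text{ whenever }(0,\vartheta)\in\Gamma\}\subset\{x_0\geq0\}.
\]

\begin{lemma}\label{supp}
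If $g\in C_0^\infty(\R^{n+1})$, then $\supp Eg\subset\supp g-K$.
\end{lemma}

\begin{proof}
The distribution $e^{i\lr{\zeta,x}}R(\zeta)(e^{-i\lr{\zeta,x}}g)$ is holomorphic in $\zeta$ and independent of $\re\zeta$. It is therefore equal to $Eg$ in the whole tube. It follows that
\[
\|e^{\gamma x_0+t\lr{\vartheta,x}}Eg\|_{L^2}\le C\|e^{\gamma x_0+t\lr{\vartheta,x}}g\|_{L^2},\qquad t>0,\quad(0,\vartheta)\in\Gamma .
\]
Suppose that $g$ is supported in a ball with center $y$ and radius $\delta$. Letting $t\to\infty$ we find that $\lr{\vartheta,y-x}\geq-\delta|\vartheta|$ for all $x\in\supp Eg$ and all such $\vartheta$. For general $g$ we use partitions of unity and let $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

We may assume that the data have compact support. The reflection $x_0\mapsto-x_0$ turns $\cP_{b,\mu}$ into $-\cP_{-b,\mu}$, and the equation determines all derivatives of a solution at $x_0=0$. So it suffices to find a smooth solution for small $x_0\le0$.

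We take the Fourier transform in $x_n$, with dual variable $\lambda$, and call the resulting operator $\hat\cP$. Put $\lr\lambda=(1+\lambda^2)^{1/2}$. Given $c>0$ and a closed ball $B\subset\R^{n-1}$, let $\mathcal F$ be the Fr\'echet space of continuous maps $g:\R\to C_0^\infty(B)$ such that $\lr\lambda^ke^{c\lr\lambda^{1/2}}g(\lambda)$ is bounded for every $k$. For suitable $c$ and $B$ the transformed data belong to $\mathcal F$, and then so do all Taylor coefficients in $x_0$ of the formal solution. By Borel's lemma there is $\tilde u\in C_0^\infty(\R;\mathcal F)$ with these Taylor coefficients. Let $f=-\hat\cP\tilde u$ for $x_0\le0$ and $f=0$ for $x_0\ge0$. Then $f\in C_0^\infty(\R;\mathcal F)$.

In the variables $y_j=\lr\lambda^{1/2}x_j$, $j<n$, we have $\hat\cP=\lr\lambda^{3/2}L^w_{h,\kappa\mu/6}$, where
\[
h=\eta_0^3-(\eta_1^2+\kappa^2y_1^2)\eta_0-b\kappa^3y_1^3,\qquad\kappa=\lambda/\lr\lambda .
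\]
These polynomials are hyperbolic and their cones contain a fixed ball around $N$. So Lemmas \ref{inv} and \ref{supp} apply uniformly in $\lambda$. They give a solution of $\hat\cP w=f$ which vanishes for $x_0\geq0$ and satisfies
\[
|\dif_x^\alpha w|\le C_{\alpha,k}\lr\lambda^{-k}e^{-(c+\gamma x_0)\lr\lambda^{1/2}}
\]
for all $\alpha$ and $k$. It is continuous in $\lambda$ by the resolvent identity. The inverse Fourier transform of $\tilde u+w$ is the required solution for $-c/\gamma<x_0\le0$. \qed

\section{Necessity of transversality}\label{S3}

\subsection{An estimate stable under localization}

We use the norms
\[
\|v\|_k=\sum_{|\alpha|+|\beta|\le k}\|x^\alpha D^\beta v\|_{L^2(x_0>0)}
\]
and denote by $|\phi|_k$ the corresponding norms on $\R^n$. We write $v(0)$ for $v(0,\cdot)$ and $(\cdot,\cdot)$ for the $L^2$ scalar product.

\begin{definition}
A polynomial $L$ on $V$ is \emph{admissible} if there are an integer $M\geq1$ and polynomials $L_0=L,L_1,L_2,\dots$, with $\deg L_j\le M(j+1)$, such that for every $J\ge1$
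\begin{equation}\label{adm}
|(v(0),\phi)|\le C_J\,\ep^{-M}|\phi|_M\Bigl(\Bigl\|\sum_{j<J}\ep^jL_j^wv\Bigr\|_0+\ep^J\|v\|_{MJ}\Bigr).
\end{equation}
Here $0<\ep\le1$, $\phi\in\cS(\R^n)$, and $v$ is any smooth function for which all the norms $\|v\|_k$ are finite.
\end{definition}

The essential point is that $M$ does not depend on $J$.

\begin{lemma}\label{start}
Suppose that for every $\phi\in C_0^\infty(\R^n)$ the problem \eqref{CP} has a $C^m$ solution in some half ball. Then $p_\rho+\bar\mu\hat\xi_n\dif_N^2p_\rho$ is admissible.
\end{lemma}

\begin{proof}
The hypothesis is local, so it holds for all $\phi\in\cS(\R^n)$. If $u$ solves \eqref{CP}, its extension by zero satisfies $P_\mu u=-i\delta(x_0)\otimes\phi$ near $0$. Since $P_\mu^*=P_{\bar\mu}$, every $\phi\in\cS$ belongs to one of the sets
\[
\{\phi\in\cS\mid|(v(0),\phi)|\le j\|P_{\bar\mu}v\|_0\ \text{ for all }v\in C_0^\infty(|x|<1/j)\}.
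\]
These sets are closed, convex and balanced. By Baire's theorem one of them is a neighborhood of $0$. So there are $C$, $k$ and a ball $B$ around the origin such that
\begin{equation}\label{baire}
|(v(0),\phi)|\le C|\phi|_k\|P_{\bar\mu}v\|_0,\qquad v\in C_0^\infty(B),\quad\phi\in\cS .
\end{equation}
Let $\chi\in C_0^\infty(B)$ equal $1$ near $0$. For $v$ as in \eqref{adm} put $v_\ep(x)=\chi(\ep x)v(x)$. We apply \eqref{baire} to
\[
e^{i\lr{\hat\xi,x}/\ep^2}v_\ep(x/\ep)\quad\text{and}\quad e^{i\lr{\hat\xi',x'}/\ep^2}\phi(x'/\ep).
\]
This gives $|(v_\ep(0),\phi)|\le C\ep^{-M}|\phi|_M\|a_\ep^wv_\ep\|_0$ for some $M$, where
\[
a_\ep(X)=\ep^{-r}p(\rho+\ep X)+\bar\mu\,\ep^{2-r}(\xi_n\dif_N^2p)(\rho+\ep X).
\]
Let $\sum\ep^jL_j(X)$ be the Taylor series of $a_\ep$. Then $L_0$ is the polynomial in the statement and $\deg L_j\le r+j$. The remainder after $J$ terms is a polynomial in $\xi$ of degree at most $m$. Its coefficients and their derivatives are $O(\ep^J(1+|x|)^{r+J})$ for $\ep x\in\supp\chi$. Moreover
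\[
\|v-v_\ep\|_l\le C_{l,J}\,\ep^J\|v\|_{l+J},\qquad|v(0)-v_\ep(0)|_0\le C\|v-v_\ep\|_1 .
\]
Hence \eqref{adm} holds if we also take $M\geq m+r+2$.
\end{proof}

\begin{lemma}\label{stable}
Let $L$ be admissible. Then the following polynomials are admissible.
\begin{itemize}
\item[(i)] $cL\circ\Phi$, where $c\neq0$ and $\Phi$ is either a linear symplectic map acting only on $X'$, or a map $(x,\xi)\mapsto(x,\xi+\nabla\varphi(x))$ with $\varphi$ a real quadratic form.
\item[(ii)] $\lim_{\delta\to0}\delta^lL\circ\Phi_\delta$, if the limit exists. Here $l\ge0$ is an integer, $e\in V'$, $\iota\in\{0,1\}$ and
\[
\Phi_\delta(x_0,\xi_0,X')=(\delta^{-\iota}x_0,\ \delta^\iota\xi_0,\ X'+e/\delta).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The maps in (i) are implemented by a metaplectic operator in $x'$ or by multiplication by $e^{i\varphi}$. These operators are unitary on each hyperplane $x_0=\text{const}$ and preserve our norms up to equivalence. This proves (i).

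For (ii) write $e=(y',\eta')$ and put
\[
\mathcal U_\delta v(x)=\delta^{\iota/2}e^{i\lr{\eta',x'}/\delta}v(\delta^\iota x_0,x'-y'/\delta).
\]
Then $a^w\mathcal U_\delta=\mathcal U_\delta(a\circ\Phi_\delta)^w$ and $\|\mathcal U_\delta v\|_k\le C_k\delta^{-k}\|v\|_k$. We apply \eqref{adm}, with $\ep=\delta^{2M+1}$, to $\mathcal U_\delta v$ and $e^{i\lr{\eta',x'}/\delta}\phi(x'-y'/\delta)$. With $M'$ independent of $J$ we get
\[
|(v(0),\phi)|\le C_J\delta^{-M'}|\phi|_M\Bigl(\Bigl\|\sum_{j<J}\delta^{l+(2M+1)j}(L_j\circ\Phi_\delta)^wv\Bigr\|_0+\delta^J\|v\|_{MJ}\Bigr).
\]
The $j$-th symbol in the sum is a polynomial in $\delta$ divisible by $\delta^j$. For $j=0$ this holds because the limit exists, and for $j\ge1$ because $\deg L_j\le2Mj$. So the formal sum over all $j$ can be rearranged as $\sum\delta^k\tilde L_k$, where $\tilde L_0$ is the limit in (ii) and $\deg\tilde L_k\le M(k+1)$. The sum over $j<J$ differs from $\sum_{k<J}\delta^k\tilde L_k$ by $\delta^J$ times a polynomial of degree at most $MJ$ with bounded coefficients. This proves (ii).
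\end{proof}

\subsection{Decaying null solutions}

The next lemma removes the terms $L_1,L_2,\dots$ from \eqref{adm}. We correct an approximate solution to high order, as is customary in proofs of instability (see for instance \cite{Gr}). The corrections may be much larger than the leading term, so we recover that term by Richardson extrapolation in $\ep$.

\begin{lemma}\label{extra}
Let $L$ be admissible. Suppose that $L^w$ is an isomorphism of $e^{-\gamma x_0}\cS$ for some $\gamma>0$, with inverse $E$. Let $g_T$, $T\ge1$, vanish for $x_0>T$, and suppose that $e^{cT}g_T$ is bounded in $\cS$ for some $c>0$. Then
\[
((Eg_T)(0),\phi)\to0\quad\text{as }T\to\infty,\qquad\phi\in\cS(\R^n).
\]
\end{lemma}

\begin{proof}
Define $v_0=Eg_T$ and $v_j=-E\sum_{k=1}^jL_k^wv_{j-k}$. The family $e^{\gamma(x_0-T)}g_T$ is bounded in $\cS$. By induction, so is $e^{\gamma(x_0-T)}v_j$ for each $j$. Therefore $\|v_j\|_k\le C_{j,k}e^{\gamma T}$.

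Fix $J>M(c+\gamma)/c$ and put $v=\sum_{j<J}\ep^jv_j$. Then
\[
\sum_{k<J}\ep^kL_k^wv=g_T+\sum_{j,k<J,\ j+k\ge J}\ep^{j+k}L_k^wv_j .
\]
By \eqref{adm}, the function $\pi_T(\ep)=(v(0),\phi)$ satisfies
\[
|\pi_T(\ep)|\le C\ep^{-M}\bigl(e^{-cT}+\ep^Je^{\gamma T}\bigr),\qquad0<\ep\le1,
\]
with $C$ independent of $T$. Since $\pi_T$ is a polynomial of degree less than $J$,
\[
\pi_T(0)=\sum_{k=1}^J(-1)^{k-1}\binom Jk\pi_T(k\ep).
\]
For large $T$ we take $\ep=e^{-(c+\gamma)T/J}$ and obtain
\[
|\pi_T(0)|\le C'e^{(M(c+\gamma)/J-c)T}\to0 .\qedhere
\]
\end{proof}

We apply this to two kinds of operators.

\begin{lemma}\label{schr}
Let $A$ be a real semidefinite quadratic form on $V'$ and let $z\in\C$. If $L=\xi_0+A(X')+z$ is admissible, then $\im z\ge0$.
\end{lemma}

\begin{proof}
The Hamilton map of a semidefinite form has purely imaginary spectrum, so its flow grows at most polynomially. By symplectic invariance the unitary group generated by $A^w$ satisfies $|e^{-itA^w}\psi|_k\le C_k(1+|t|)^{C_k}|\psi|_k$. Hence, for $\gamma>|\im z|$, the operator $L^w$ has on $e^{-\gamma x_0}\cS$ the continuous inverse
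\[
Eg(x_0)=-i\int_{x_0}^\infty e^{i(t-x_0)(A^w+z)}g(t)\,dt .
\]
Suppose that $\im z<0$, and let $U=e^{-ix_0(A^w+z)}\psi$ with $0\neq\psi\in\cS(\R^n)$. Let $\chi\in C^\infty(\R)$ be $1$ on $(-\infty,-1]$ and $0$ on $[0,\infty)$. Then
\[
g_T=L^w\bigl(\chi(x_0-T)U\bigr)=-i\chi'(x_0-T)U
\]
satisfies the hypotheses of Lemma \ref{extra} with $c=|\im z|/2$. But $(Eg_T)(0)=\psi$ for all $T\geq1$, a contradiction.
\end{proof}

\begin{lemma}\label{null}
Let $L=L_{h,\mu}$ be admissible and let $(0,\vartheta)\in\Gamma(h)$. Let $U_0(x')$ be bounded together with all its derivatives. If $L^w(e^{-\lr{\vartheta,x}}U_0)=0$, then $U_0=0$.
\end{lemma}

\begin{proof}
Put $U=e^{-\lr{\vartheta,x}}U_0$ and let $\chi\in C_0^\infty(|x|<1)$ equal $1$ for $|x|\le1/2$. The function $G_T=L^w(\chi(x/T)U)$ is supported in $T/2\le|x|\le T$, and $EG_T=\chi(x/T)U$.

Since $\Gamma$ is open, $\lr{\vartheta,y}\ge8c|y|$ on $K$ for some $c>0$. Let $\chi_1\in C^\infty(\R)$ be $0$ on $(-\infty,2c]$ and $1$ on $[3c,\infty)$, and put
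\[
g_T=\chi_1(\lr{\vartheta,x}/T)\,G_T .
\]
Each Schwartz seminorm of $g_T$ is at most a polynomial in $T$ times $e^{-2cT}$, so Lemma \ref{extra} applies to $g_T$.

By Lemma \ref{supp}, a point of $\supp E(G_T-g_T)$ has the form $\tilde x=x-y$, where $y\in K$, $|x|\geq T/2$ and $\lr{\vartheta,x}\le3cT$. Thus
\[
8c\,(T/2-|\tilde x|)\le\lr{\vartheta,y}\le3cT+|\vartheta||\tilde x|,
\]
which gives $|\tilde x|\geq cT/(8c+|\vartheta|)$. Consequently $Eg_T=U$ on any given compact set when $T$ is large, and Lemma \ref{extra} gives $U(0)=0$.
\end{proof}

\subsection{An eigenvalue problem}

Let $h$ be hyperbolic of degree $r\ge2$ and put $F=\dif_N^2h/h$. Let $W\subset V'$ be the space of the variables $x_1,\dots,x_d,\xi_1,\dots,\xi_d$. In this subsection we assume that
\begin{equation}\label{compact}
W\cap\overline\Gamma=\{0\}.
\end{equation}

\begin{lemma}\label{max}
There is $\theta\in(N+W)\cap\Gamma$ such that $F(\theta)>0$ and the function $f(Y)=F(\theta-iY)/F(\theta)$, $Y\in W$, has the following properties. It belongs to $S(1)$, and
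\[
|f(Y)|\le1-c\min(1,|Y|^2),\qquad f(Y)=1-Q(Y)+O(|Y|^3),
\]
where $c>0$ and $Q$ is a real positive definite quadratic form.
\end{lemma}

\begin{proof}
By \eqref{compact} the set $(N+W)\cap\Gamma$ is bounded. On this set $F=\sum_{j\ne k}(\lambda_j\lambda_k)^{-1}$ is positive. It tends to $+\infty$ at the boundary, because the $\lambda_j$ are bounded and the smallest one tends to $0$. Let $\theta$ be a minimum point. Then $df(0)=0$, and the quadratic part of $f$ is real. By \eqref{der} and homogeneity, $f\in S(1)$. It remains to prove the bound for $|f|$, which also implies that $Q$ is positive definite.

Write $h(s\theta+Y)=h(\theta)\prod_j(s+t_j)$, where $t_j=t_j(Y)$ is real. By \eqref{compact} and homogeneity, $\max_j|t_j|\ge c|Y|$ on $W$. We have
\[
\frac{\dif_\theta h}{h}(s\theta+Y)=\sum_j\frac1{s+t_j}.
\]
Choose $\kappa>0$ such that $\theta'=N-\kappa\theta\in\Gamma$. If $\im s>0$, all zeros of $z\mapsto h(s\theta+Y+z\theta')$ lie in $\im z<0$. Hence the real rational function $s\mapsto(\dif_{\theta'}h/h)(s\theta+Y)$ maps the upper half plane into the lower one. So its poles are simple, with positive residues, and it vanishes at infinity. It follows that
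\[
\frac{\dif_Nh}{h}(s\theta+Y)=\sum_j\frac{c_j}{s+t_j},\qquad c_j\ge\kappa,\qquad\sum_jc_j=\frac{\dif_Nh}h(\theta),
\]
where the last identity is obtained by letting $s\to\infty$. For $s=i$ this gives
\[
\Bigl|\frac{\dif_Nh}h(\theta-iY)\Bigr|\le\sum_j\frac{c_j}{(1+t_j^2)^{1/2}}\le\frac{\dif_Nh}h(\theta)-c'\min(1,|Y|^2).
\]
The same partial fraction argument for the hyperbolic polynomial $\dif_Nh$ gives
\[
\Bigl|\frac{\dif_N^2h}{\dif_Nh}(\theta-iY)\Bigr|\le\frac{\dif_N^2h}{\dif_Nh}(\theta).
\]
We conclude by multiplying the two inequalities.
\end{proof}

For a symbol $g$ on $W$ and $0<\hbar\le1$ let $\Op(g)=g(\hbar^{1/2}Y)^w$. Put $a(Y)=h(\theta-iY)$, so that $af=(\dif_N^2h)(\theta-iY)/F(\theta)$ is also a polynomial. The next lemma is a form of the harmonic approximation for non selfadjoint operators (compare \cite{HP}). We give a direct proof.

\begin{lemma}\label{eigen}
For small $\hbar$ there are $\nu\in\C$ and $0\ne U_0\in\cS(\R^d)$ such that $\Op(a-\nu af)U_0=0$.
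\end{lemma}

\begin{proof}
If $d=0$ we take $\nu=1$ and $U_0=1$. Let $d\ge1$, and let $\omega_0<\omega_1$ be the two lowest eigenvalues of the harmonic oscillator $Q^w=\hbar^{-1}\Op(Q)$. The first is simple, with a normalized eigenfunction $\psi\in\cS$. For $\tau\in\C$, $|\tau|\le1/2$, put
\[
\nu=1+\hbar(\omega_0-\tau),\qquad B_\tau=\hbar^{-1}\Op(a-\nu af)\Op(1/a).
\]
By \eqref{der}, all terms of this Weyl product lie in $S(1)$. Its first order term is a multiple of $\{af,1/a\}=a\{f,1/a\}$, which vanishes at $0$. Thus, in the operator norm of $L^2$,
\[
B_\tau=\tau-\omega_0+\hbar^{-1}\Op(1-f+\hbar f_1)+O(\hbar),
\]
where $f_1$ depends on $\tau$, is bounded in $S(1)$, and $f_1(0)=0$.

If $g$ vanishes of order $l$ at $0$ and its derivatives of order at least $l$ are bounded, then $\|\Op(g)\psi\|=O(\hbar^{l/2})$. Applying this to $1-f-Q$, to $f_1$ and to their conjugates, we get
\begin{equation}\label{quasi}
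B_\tau\psi=\tau\psi+O(\hbar^{1/2}),\qquad B_\tau^*\psi=\bar\tau\psi+O(\hbar^{1/2}).
\end{equation}

Next we bound $B_\tau$ from below on $\psi^\perp$. Given a small $\eta>0$, choose real $\chi_1,\chi_2\in S(1)$ with $\chi_1^2+\chi_2^2=1$ and $\chi_1=1$ near $0$. We take $\supp\chi_1$ so small that $\re(1-f)\ge(1-\eta)Q$ and $|f_1|\le\eta$ there. On $\supp\chi_2$ the function $\re(1-f)$ has a positive lower bound. So for small $\hbar$
\[
\re(1-f+\hbar f_1)\ge\chi_1^2\bigl((1-\eta)Q-\hbar\eta\bigr)+\hbar\omega_1\chi_2^2 .
\]
By the Fefferman--Phong inequality, the corresponding operator inequality holds up to $O(\hbar^2)$. Up to errors of the same size we have $\Op(\chi_1^2Q)=\Op(\chi_1)\Op(Q)\Op(\chi_1)$ and $\Op(\chi_j^2)=\Op(\chi_j)^2$. If $v\perp\psi$ and $v_1=\Op(\chi_1)v$, then $(v_1,\psi)=O(\hbar)\|v\|$, so that $(Q^wv_1,v_1)\ge\omega_1\|v_1\|^2-O(\hbar^2)\|v\|^2$. Altogether
\[
\re(B_\tau v,v)\ge\bigl(\re\tau-\omega_0+(1-\eta)\omega_1-\eta-O(\hbar)\bigr)\|v\|^2,\qquad v\perp\psi .
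\]
We fix $\eta$ and $c\in(0,1/2)$ so that the right side is at least $c\|v\|^2$ for $|\tau|\le c$ and small $\hbar$.

Let $\Pi$ be the orthogonal projection on $\C\psi$. Its Weyl symbol lies in $\cS$. By \eqref{quasi} and the last estimate, $\re(B_\tau+\Pi)\ge c/2$ on $L^2$ for small $\hbar$. Hence $v_\tau=(B_\tau+\Pi)^{-1}\psi$ is defined and holomorphic for $|\tau|\le c$, and $v_\tau\in\cS$ by Beals' theorem. From \eqref{quasi} we get $v_\tau=\psi/(1+\tau)+O(\hbar^{1/2})$. Therefore
\[
B_\tau v_\tau=\bigl(1-(v_\tau,\psi)\bigr)\psi,\qquad1-(v_\tau,\psi)=\frac\tau{1+\tau}+O(\hbar^{1/2}).
\]
By Rouch\'e's theorem, $B_\tau v_\tau=0$ for some $|\tau|<c$. We take $U_0=\Op(1/a)v_\tau$. This function is not zero, because $\Op(a)\Op(1/a)=1+O(\hbar^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

We first treat polynomials in a normal form.

\begin{proposition}\label{main}
Let $h$ be a hyperbolic polynomial of degree $r\ge2$ which is independent of $x_0$, and suppose that $\xi_0>0$ on $\Gamma(h)$. Then $L_{h,\mu}$ is not admissible for some $\mu\in\C$.
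\end{proposition}

\begin{proof}
Suppose not, and let $h$ be a counterexample of least degree. Thus $L_{h,\mu}$ is admissible for every $\mu$. Let $\Lambda$ be the lineality space of $h$. The maps $\Phi$ of Lemma \ref{stable}(i) fix $N$, so they transform $L_{h,\mu}$ into $L_{h\circ\Phi,\mu}$.

\smallskip
\emph{Case 1: $\overline\Gamma\cap V'\subset\Lambda$.} After a linear symplectic change in $V'$ we have, for some $0\le d\le d'\le n$,
\[
\Lambda\cap V'=\{X'\mid x_1=\dots=x_d=0,\ \xi_1=\dots=\xi_{d'}=0\}.
\]
Then $h$ is independent of $x_0,x_{d+1},\dots,x_n$, and \eqref{compact} holds. Let $\theta$ be given by Lemma \ref{max}. After a further linear symplectic change in $W$, the $x$ components of $\theta-N\in W$ vanish. Let $\hbar,\nu,U_0$ be as in Lemma \ref{eigen}, and put
\[
(0,\vartheta)=\hbar^{-1/2}\theta,\qquad\mu=\frac\nu{\hbar F(\theta)} .
\]
The Weyl symbol of $e^{\lr{\vartheta,x}}L_{h,\mu}^we^{-\lr{\vartheta,x}}$ is
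\[
L_{h,\mu}(X+i\hbar^{-1/2}\theta)=(i\hbar^{-1/2})^r\,(h-\mu\hbar\,\dif_N^2h)(\theta-i\hbar^{1/2}X).
\]
On functions of $x_1,\dots,x_d$ this operator acts through the restriction of its symbol to $W$, that is, as a multiple of $\Op(a-\nu af)$. So it annihilates $U_0$, which contradicts Lemma \ref{null}.

\smallskip
If we are not in Case 1, there is $e\in\overline\Gamma\cap V'$ with $e\notin\Lambda$. Since $\xi_0(e)=0$, the point $e$ lies on the boundary of $\Gamma$. So $r'\ge1$ of the numbers $\lambda_j(e)$ vanish and the others are positive. We have $r'<r$, since otherwise $h(e+X)=h(X)$. The localization $h_e$ is a hyperbolic polynomial of degree $r'$, independent of $x_0$. Moreover
\begin{equation}\label{pos}
\xi_0>0\quad\text{on }\Gamma(h_e).
\end{equation}
Indeed, let $Z\in\Gamma(h_e)$ and let $\delta>0$ be small. Then $r-r'$ of the numbers $\lambda_j(e+\delta Z)$ are close to the positive $\lambda_j(e)$. The remaining ones are positive too, because $\delta^{-r'}h(e+\delta(Z+sN))$ tends to $h_e(Z+sN)$, which has $r'$ negative zeros. Thus $e+\delta Z\in\Gamma$, and $\xi_0(Z)>0$.

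\smallskip
\emph{Case 2: $r'\geq2$.} As $\delta\to0$,
\[
\delta^{r-r'}L_{h,\mu}(X+e/\delta)\to L_{h_e,\mu}(X).
\]
By Lemma \ref{stable}(ii), $L_{h_e,\mu}$ is admissible for every $\mu$. In view of \eqref{pos}, this contradicts the minimality of $r$.

\smallskip
\emph{Case 3: $r'=1$.} By \eqref{pos}, the linear form $h_e=dh(e)$ equals $c\,\xi_0$ with $c>0$. Since $h(e+sN)/s$ has degree $r-1\geq1$ and positive coefficients, $\dif_N^2h(e)>0$.

Let $A(X')=\frac12h''(e)[X',X']$. The point $e+\delta X'$ is not in $\Gamma$, and for small $\delta$ all but one of its $\lambda_j$ are positive. Hence $h(e+\delta X')\le0$, and so $A\le0$.

Now we use Lemma \ref{stable}(ii) with $\iota=1$. We have
\begin{align*}
\delta^{r-2}L_{h,\mu}\circ\Phi_\delta&=(\delta^{-2}h+\mu\,\dif_N^2h)(e+\delta X'+\delta^2\xi_0N)\\
&\to c\,\xi_0+A(X')+\mu\,\dif_N^2h(e).
\end{align*}
With $-e$ in place of $e$ the limit is $(-1)^r\bigl(-c\,\xi_0+A(X')+\mu\,\dif_N^2h(e)\bigr)$. So both polynomials
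\[
\xi_0\pm c^{-1}\bigl(A(X')+\mu\,\dif_N^2h(e)\bigr)
\]
are admissible. For $\mu=i$ this contradicts Lemma \ref{schr}.
\end{proof}

To prove Theorem \ref{T1}, let $h=\pm p_\rho$, with the sign chosen so that $h(N)>0$. Take $0\ne Y\in C_\rho\cap\Lambda_\rho$ and put $\ell=-\sigma(Y,\cdot)$. This linear form is nonzero and nonnegative on the open cone $\Gamma_\rho$, so it is positive there. Since $Y\in\Lambda_\rho$, we also have $\{\ell,h\}=0$.

We normalize $\ell(N)=1$. After a linear symplectic change in $V'$ we have $\ell=\xi_0+c_1x_0+c_2x_1$. The map of Lemma \ref{stable}(i) with $\varphi=-c_1x_0^2/2-c_2x_0x_1$ then turns $\ell$ into $\xi_0$. In the new coordinates $h$ satisfies the hypotheses of Proposition \ref{main}. By Lemma \ref{stable}(i), there is $\mu_0$ such that $p_\rho+\mu_0\dif_N^2p_\rho$ is not admissible. We choose $\mu$ with $\bar\mu\hat\xi_n=\mu_0$ and apply Lemma \ref{start}. \qed

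\section{The Gevrey threshold of the model}\label{S4}

In \cite{BN} the value $b^2=2/27$ is chosen so that the problem reduces to finding a zero of one particular Stokes coefficient. We work instead with the first eigenvalue of the cubic oscillator. For the use of such eigenvalues, at small coupling, for second order operators see \cite{N4} and the references there.

\subsection{The theorem of Grecchi and Martinez}

For $\beta\in\C\setminus(-\infty,0]$ let
\[
H(\beta)=-\frac{d^2}{dy^2}+y^2+i\sqrt\beta\,y^3,
\]
with domain $\{\psi\in H^2(\R)\mid y^3\psi\in L^2\}$. Its eigenfunctions are subdominant solutions at both ends of the real axis, so they belong to $\cS(\R)$ (\cite[Chapter 2]{Si}, \cite[Section 3]{GM}). We need the following part of Theorems 2.1 and 2.2 of \cite{GM}, numbered as in the arXiv version.

\begin{proposition}\label{GM}
There is a positive, continuous and integrable function $\varrho_0$ on $(0,\infty)$ such that, for every $\beta\in\C\setminus(-\infty,0]$, the number
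\[
\mathcal E(\beta)=1+\beta\int_0^\infty\frac{\varrho_0(t)}{1+\beta t}\,dt
\]
is an eigenvalue of $H(\beta)$.
\end{proposition}

We note that
\begin{equation}\label{div}
\int_0^\infty t^{-1}\varrho_0(t)\,dt=\infty .
\end{equation}
Otherwise $\mathcal E(\beta)$ would stay bounded as $\beta\to+\infty$. The normalized eigenfunctions satisfy $\|\psi'\|^2+\|y\psi\|^2=\mathcal E(\beta)$, so a sequence of them would converge in $L^2$ to some $\psi_\infty$ of norm $1$. Dividing the eigenvalue equation by $\sqrt\beta$ we would get $y^3\psi_\infty=0$, which is impossible.

\subsection{A non real frequency}

\begin{lemma}\label{freq}
Let $b\in\R\setminus\{0\}$ and $\mu\in\C$. There are $z$ with $\im z>0$ and $0\neq\psi\in\cS(\R)$ such that
\begin{equation}\label{ode}
-\psi''+y^2\psi+\frac bz\,y^3\psi=(z^2+\mu)\psi .
\end{equation}
\end{lemma}

\begin{proof}
Put $\varrho(t)=\varrho_0(t/b^2)$. For $w\in\C\setminus[0,\infty)$ let
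\[
G(w)=\mathcal E(-b^2/w)=1+\int_0^\infty\frac{\varrho(t)}{t-w}\,dt .
\]
It suffices to solve $G(w)=w+\mu$ in this domain. Indeed, if $z^2=w$ and $\im z>0$, then $b/z=\pm i\sqrt\beta$ with $\beta=-b^2/w$. So an eigenfunction of $H(\beta)$, or its reflection, solves \eqref{ode}.

Since $G(\bar w)=\overline{G(w)}$, we may assume that $\im\mu\le0$. For $0<\eta\le1$ the map $w\mapsto G(w)-\mu+i\eta$ sends the half plane $\im w\ge\eta$ into a bounded subset of itself. By Brouwer's theorem it has a fixed point $w_\eta$. Taking imaginary parts in the fixed point equation we find
\begin{equation}\label{fatou}
\int_0^\infty\frac{\varrho(t)}{|t-w_\eta|^2}\,dt\le1 .
\end{equation}
By the Cauchy--Schwarz inequality $|G(w_\eta)-1|^2\le\int\varrho$, so $w_\eta$ is bounded. Let $w$ be a limit point as $\eta\to0$. By Fatou's lemma, \eqref{fatou} also holds for $w$. This excludes $w>0$, since $\varrho$ is positive and continuous, and it excludes $w=0$ by \eqref{div}. Thus $w\notin[0,\infty)$ and $G(w)=w+\mu$.
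\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Given Lemma \ref{freq}, we can follow the duality argument of \cite[Section 3.3]{BN}. Let $z$ and $\psi$ be as in the lemma, with $\bar\mu$ in place of $\mu$. For $\lambda\ge1$ the functions
\[
U_\lambda=e^{i\lambda x_n+iz\lambda^{1/2}x_0}\psi(\lambda^{1/2}x_1)
\]
are annihilated by $\cP_{b,\bar\mu}=\cP_{b,\mu}^*$. The Fourier transform of $\psi$ solves a third order linear differential equation with a nonzero constant leading coefficient. Hence $\int y^k\psi\,dy\ne0$ for some $k\in\{0,1,2\}$.

Suppose that the problem is locally solvable in $\gamma^{(s)}$, and let $2<s'<s$. The functions $\phi$ with $\sup_{\alpha,x'}|\dif^\alpha\phi(x')|/|\alpha|!^s<\infty$ form a Banach space $\mathcal B$ which contains $\gamma_0^{(s')}$. For each $j$ consider the Banach space of pairs $(\phi,u)\in\mathcal B\times C^3(|x|\le1/j)$ such that $\cP_{b,\mu}u=0$ and $u$ has Cauchy data $(0,0,\phi)$. The projections of these spaces cover $\mathcal B$. By the theorems of Baire and Banach one projection is surjective. So there is $\delta>0$ such that every $\phi\in\mathcal B$ has a solution in $|x|\le3\delta$.

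We take $\phi=\phi_1(x_1)\phi_2(x_2,\dots,x_{n-1})\phi_3(x_n)$, supported in $|x'|<\delta$, with factors in $\gamma_0^{(s')}$. The factor $\phi_2$ is omitted if $n=2$. We require that $\phi_1=x_1^k$ near $0$, that $\int\phi_2=1$, and that $\phi_3$ is real and not in $\gamma^{(2)}$.

By Holmgren's theorem the solution $u$ vanishes near the compact set $\{x_0=0,\ \delta\le|x'|\le2\delta\}$. Replacing it by $0$ for $|x'|\ge\delta$, we obtain a solution with compact support in $[0,T]\times\R^n$, for some $T>0$. By Green's formula, the quantity
\begin{multline*}
(D_0^2u,U_\lambda)+(D_0u,D_0U_\lambda)+(u,D_0^2U_\lambda)\\
-\bigl((D_1^2+x_1^2D_n^2-\mu D_n)u,U_\lambda\bigr)
\end{multline*}
is independent of $x_0$. Comparing its values at $0$ and $T$ we get
\[
\Bigl|\hat\phi_3(\lambda)\int\phi_1(x_1)\overline{\psi(\lambda^{1/2}x_1)}\,dx_1\Bigr|\le C\lambda e^{-T\lambda^{1/2}\im z}.
\]
The integral equals $\lambda^{-(k+1)/2}\bigl(\int y^k\bar\psi\,dy+o(1)\bigr)$. Hence $|\hat\phi_3(\lambda)|\le Ce^{-c|\lambda|^{1/2}}$ for large positive $\lambda$, with some $c>0$. Since $\phi_3$ is real, the same bound holds for large negative $\lambda$. Thus $\phi_3\in\gamma^{(2)}$, a contradiction. \qed

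\section{Cones and lower order terms}\label{S5}

We first check that the operators \eqref{Pmu} satisfy \eqref{IPC}. Let $q=\xi_n\dif_{\xi_0}^2p$ and $\Delta=\sum_j\dif_{x_j}\dif_{\xi_j}$. The standard symbol of $P_\mu$ is $e^{\Delta/2i}(p+\mu q)$. For $j\geq1$, its part of degree $m-j$ is a linear combination of $\Delta^jp$ and $\Delta^{j-1}q$. Both involve only derivatives of $p$ of order at most $2j$, so they vanish of order at least $k-2j$ at a characteristic of order $k$.

Next, let $\Sigma$ be a manifold through $\rho$ consisting of characteristics of order $r$. The derivatives of $p$ of order $r-1$ vanish on $\Sigma$, so $\dif_Yp_\rho=0$ for $Y\in T_\rho\Sigma$. Thus $T_\rho\Sigma\subset\Lambda_\rho$, and Theorem \ref{T1} applies whenever $C_\rho\cap T_\rho\Sigma\ne\{0\}$. This is the situation of the conjecture in \cite{BN}.

For the model \eqref{model}, the localization at $\rho=(0;0,\dots,0,1)$ is $\xi_0^3-(\xi_1^2+x_1^2)\xi_0-bx_1^3$. It is independent of $x_0$, and $\sum_j\lambda_j=3\xi_0$ is positive on $\Gamma_\rho$. Hence $\dif/\dif x_0\in C_\rho\cap\Lambda_\rho$. The family \eqref{Pmu} is here $\cP_{b,6\mu}$, and Theorem \ref{T3} shows that for $b\ne0$ local solvability fails for every member of it.

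Finally, in Theorem \ref{T1} one cannot replace $C^\infty$ by $\gamma^{(s)}$ for every $s>2$. Indeed, there are non effectively hyperbolic operators of second order whose Cauchy problem is well posed in $\gamma^{(s)}$, $1<s<4$, for all lower order terms \cite{N5}.

\end{document}
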